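\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\sn}{{\mathbb S^{n-1}}}
\newcommand{\B}{{B^n}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\En}{\mathcal E_s}

\begin{document}

\title[Affine fractional Sobolev inequalities]{A short proof of the affine fractional Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof of the sharp affine fractional Sobolev inequalities of Haddad and Ludwig is given, including the classification of extremal functions. Burchard's theorem on equality in the Riesz rearrangement inequality is not needed. Instead, ellipsoids are identified by computing the fourth moment of a covariogram.
\end{abstract}

\maketitle

\section{Introduction}

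Haddad and Ludwig \cite{HL} found an affine strengthening of the sharp fractional Sobolev inequality. The Euclidean inequality goes back to Almgren and Lieb \cite{AL} and its equality case to Frank and Seiringer \cite{FS}. For $0<s<1$, it reads
\begin{equation}\label{eq_euclid}
\|f\|_{\frac n{n-s}}\le\alpha_{n,s}\,[f],\qquad\text{where }\
[f]=\int_{\R^n}\int_{\R^n}\frac{|f(x)-f(y)|}{|x-y|^{n+s}}\dd x\dd y,
\end{equation}
and it holds on the space $W^{s,1}(\R^n)$ of integrable $f:\R^n\to\R$ with $[f]<\infty$. The indicator function of the unit ball $\B$ is extremal, that is,
\begin{equation}\label{eq_alpha}
\alpha_{n,s}=\omega_n^{(n-s)/n}\big/\,[\one_\B],
\end{equation}
where $\omega_n$ is the volume of $\B$. We take \eqref{eq_alpha} as the definition of $\alpha_{n,s}$ and will not use \eqref{eq_euclid}.

For $z\in\R^n$, set
\[
N_f(z)=\int_0^\infty t^{-s}\,\Big\|\frac{f(\cdot+tz)-f(\cdot)}t\Big\|_1\dd t,
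\]
and define the affine energy of a non-zero $f\in W^{s,1}(\R^n)$ by
\[
\En(f)=n\omega_n^{\frac{n+s}n}\Big(\frac1n\int_\sn N_f(\xi)^{-\frac ns}\dd\xi\Big)^{-\frac sn},
\]
with $\En(0)=0$. The following result is \cite[Theorem 1]{HL}. As shown there, it yields Zhang's affine Sobolev inequality \cite{Zhang} when $s\to1^-$.

\begin{theorem}[Haddad and Ludwig]\label{thm_main}
If $\,0<s<1$ and $f\in W^{s,1}(\R^n)$, then
\[
\|f\|_{\frac n{n-s}}\le\alpha_{n,s}\,\En(f)\le\alpha_{n,s}\,[f].
\]
The first inequality is an equality precisely if $f=c\one_E$ almost everywhere for some $c\in\R$ and some ellipsoid $E$. The second is an equality whenever $f$ is radially symmetric.
\end{theorem}

The deepest ingredient of the proof in \cite{HL} is Burchard's classification \cite{Burchard} of the cases of equality in the Riesz rearrangement inequality. The recent extensions by Ba\^eta and Cai \cite{BC1} and by Li and Huang \cite{LH} depend on it as well. Burchard's theorem has a long proof, and the later approach to it by Christ \cite{Christ} passes through a stability estimate.

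Our aim is to prove Theorem \ref{thm_main}, for every $n\ge1$, without quoting any result on equality in rearrangement inequalities or any characterization of ellipsoids. Beyond basic real analysis, two textbook results are used: the Riesz inequality itself and the Brunn--Minkowski theorem for convex bodies.

For the inequalities, we keep the idea of \cite{HL}: the affine energy is an anisotropic fractional Sobolev norm in the sense of Ludwig \cite{Ludwig} with respect to a star body $K$, and the Riesz inequality can be applied to the dilates of $K$ (see also Kreuml \cite{Kreuml}). We use the same $K$ for all level sets of $f$. Hence no P\'olya--Szeg\H o or Petty projection inequality is required as an intermediate step.

The new part is the equality case. An extremal set $E$ gives equality for \emph{all} dilates of $K$, and this determines its covariogram $g_E(z)=|E\cap(E+z)|$. After scaling,
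\[
g_E(z)=\gamma(\|z\|_K),\qquad\text{where }\ g_\B(z)=\gamma(|z|).
\]
It follows quickly that $E$ is a translate of $K$. If we then put $K$ in isotropic position and integrate this identity against $|z|^4$, we arrive at equality in the Cauchy--Schwarz inequality, and $K$ is a ball.

The closest earlier result to this last step is due to Meyer, Reisner, and Schmuckenschl\"ager \cite{MRS}. They showed that an origin-symmetric convex body $K$ is an ellipsoid if $g_K$ is any function of $\|\cdot\|_K$, and their proof involves a study of the smoothness of convolution bodies. In our case the function is known, which is why one moment suffices. Covariograms and the Riesz inequality were combined before by Schmuckenschl\"ager \cite{Schmuck} to prove the Petty projection inequality.

\section{Preliminaries}

Throughout, $0<s<1$. We write $|E|$ for the Lebesgue measure of $E\subset\R^n$ and call two sets equivalent if they differ by a null set. The sphere $\sn$ carries the $(n-1)$-dimensional Hausdorff measure, of total mass $n\omega_n$, and $\omega_0=1$.

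\subsection{Star bodies and convex bodies}

A star body is a set $K=\{z\in\R^n:\|z\|_K\le1\}$ whose gauge function $\|\cdot\|_K$ is continuous, positively $1$-homogeneous, and positive outside the origin. Its radial function is $\rho_K=1/\|\cdot\|_K$. In polar coordinates, the moments of $K$ are
\begin{equation}\label{eq_moments}
m_k(K)=\int_K|x|^k\dd x=\frac1{n+k}\int_\sn\rho_K(\xi)^{n+k}\dd\xi,\qquad k\ge0.
\end{equation}

A convex body is a compact convex set with interior points. For convex bodies $C$ and $D$, the Brunn--Minkowski theorem \cite[Theorem 7.1.1]{Schneider} says that
\begin{equation}\label{eq_BM}
|C|^{1/n}+|D|^{1/n}\le|C+D|^{1/n},
\end{equation}
and that equality forces $D=x+\lambda C$ with $x\in\R^n$ and $\lambda>0$.

\subsection{Anisotropic fractional Sobolev norms}

For $f\in L^1(\R^n)$, the function
\[
\delta_f(z)=\|f(\cdot+z)-f(\cdot)\|_1
\]
is continuous, even, and subadditive. For a star body $K$, we set
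\begin{equation}\label{eq_norm}
[f]_K=\int_{\R^n}\frac{\delta_f(z)}{\|z\|_K^{n+s}}\dd z=\int_\sn\rho_K(\xi)^{n+s}N_f(\xi)\dd\xi,
\end{equation}
where the second expression is the first one in polar coordinates. In particular, $[f]_\B=[f]$.

\subsection{Covariograms and symmetrization}

Let $E\subset\R^n$ have finite measure. Its covariogram $g_E=\one_E*\one_{-E}$ is continuous and integrable, and
\begin{equation}\label{eq_delta}
\delta_{\one_E}=2\,(|E|-g_E).
\end{equation}
We have $g_\B(z)=\gamma(|z|)$, where
\[
\gamma(r)=2\omega_{n-1}\int_{r/2}^1(1-t^2)^{\frac{n-1}2}\dd t\quad\text{for }0\le r\le2
\]
and $\gamma(r)=0$ for $r\ge2$. So $\gamma$ is continuous and non-increasing, with $\gamma(0)=\omega_n$ and $\gamma'(0^+)=-\omega_{n-1}$. In particular, $[\one_\B]$ is finite.

Let $E^\star$ be the centered ball of volume $|E|$. The Riesz rearrangement inequality \cite[Theorem 3.7]{LL}, applied to the three functions $\one_E$, $\one_A$, $\one_E$, states that
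\begin{equation}\label{eq_riesz}
\int_Ag_E(z)\dd z\le\int_{A^\star}g_{E^\star}(z)\dd z
\end{equation}
for all sets $A,E\subset\R^n$ of finite measure.

\section{Fractional polar projection bodies}

The set $\Pi^{*,s}f=\{N_f\le1\}$ is the fractional polar projection body of \cite{HL}, and $\En(f)=n\omega_n^{(n+s)/n}|\Pi^{*,s}f|^{-s/n}$. The body in the following lemma is a dilate of $\Pi^{*,s}f$. The lemma is contained in \cite{HL}, and we include a proof.

\begin{lemma}\label{lem_body}
For non-zero $f\in W^{s,1}(\R^n)$, there is a star body $K$ with $|K|=\omega_n$ and $\En(f)=[f]_K$. Moreover, $\En(f)\le[f]$, with equality precisely if $N_f$ is constant on $\sn$.
\end{lemma}

\begin{proof}
The function $N_f(z)=\int_0^\infty t^{-1-s}\delta_f(tz)\dd t$ is even, subadditive, and positively $s$-homogeneous. It is positive for $z\ne0$, because a non-zero integrable function has no non-zero period. By \eqref{eq_norm}, it is integrable on $\sn$ and hence finite on some basis $\xi_1,\dots,\xi_n$. Now
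\[
N_f\Big(\sum_i z_i\xi_i\Big)\le\sum_i|z_i|^sN_f(\xi_i)\quad\text{and}\quad|N_f(x)-N_f(y)|\le N_f(x-y)
\]
show that it is finite and continuous. Set
\[
a=\frac{\En(f)}{n\omega_n}=\Big(\frac1{n\omega_n}\int_\sn N_f(\xi)^{-\frac ns}\dd\xi\Big)^{-\frac sn}
\]
and define $K$ by $\rho_K^s=a/N_f$. Then $|K|=\omega_n$, and \eqref{eq_norm} gives $[f]_K=an|K|=\En(f)$. By Jensen's inequality, $a$ is at most the mean value $[f]/(n\omega_n)$ of $N_f$ on $\sn$, with equality precisely if $N_f$ is constant there.
\end{proof}

\section{A characterization of ellipsoids}

The next result takes the place of Burchard's theorem. The use of \eqref{eq_BM} in its proof is the usual way to recognize a centrally symmetric convex body from its covariogram (cf.\ \cite[Section 5.1]{AB}).

\begin{proposition}\label{prop_ellipsoid}
Let $K$ be a star body and $E$ a measurable set with $|E|=|K|=\omega_n$. If
\begin{equation}\label{eq_profile}
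g_E(z)=\gamma(\|z\|_K)\quad\text{for all }z\in\R^n,
\end{equation}
then $K$ is a centered ellipsoid and $E$ is equivalent to a translate of $K$.
\end{proposition}

\begin{proof}
First, we show that $E$ is equivalent to a translate of $K$. By \eqref{eq_delta} and \eqref{eq_profile},
\[
\|z\|_K=\lim_{t\to0^+}\frac{\delta_{\one_E}(tz)}{2\omega_{n-1}t}.
\]
So $\|\cdot\|_K$ is even and subadditive, and $K$ is an origin-symmetric convex body. We may replace $E$ by the set of its points of density one. For $x,y\in E$, both $E$ and $E+x-y$ have density one at $x$. Hence $g_E(x-y)>0$, and $x-y\in2K$. The closed convex hull $C$ of $E$ is therefore a convex body with $C-C\subseteq2K$, and \eqref{eq_BM} gives
\[
2|E|^{1/n}\le2|C|^{1/n}\le|C-C|^{1/n}\le2|K|^{1/n}.
\]
Since $|E|=|K|$, equality holds throughout, and $-C$ is a translate of $C$. After translating $E$, we have $C=-C$, so $E\subseteq C=\frac12(C-C)\subseteq K$. Thus $E$ is equivalent to $K$, and
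\begin{equation}\label{eq_self}
g_K(z)=\gamma(\|z\|_K)\quad\text{for all }z\in\R^n.
\end{equation}

Next, we show that $K$ is an ellipsoid. Property \eqref{eq_self} is preserved when a linear map of determinant one is applied to $K$. So we may assume that the positive definite matrix $M=\big(\int_Kx_ix_j\dd x\big)_{i,j}$ is a multiple of the identity. Then
\[
\int_K\int_K\langle x,y\rangle^2\dd x\dd y=\operatorname{tr}(M^2)=\frac{m_2(K)^2}n.
\]
We integrate both sides of \eqref{eq_self} against $|z|^4$. Terms that are odd in $x$ integrate to zero over $K$, so the left side gives
\[
\int_K\int_K\big(|x|^2+|y|^2-2\langle x,y\rangle\big)^2\dd x\dd y=2\omega_n\,m_4(K)+\Big(2+\frac4n\Big)m_2(K)^2.
\]
In polar coordinates, the right side gives
\[
\int_0^2r^{n+3}\gamma(r)\dd r\int_\sn\rho_K(\xi)^{n+4}\dd\xi=c_n\,m_4(K),
\]
where $c_n$ depends only on $n$. Consequently, $m_2(K)^2/m_4(K)$ depends only on $n$. The same computation applies to $\B$, so this ratio equals $m_2(\B)^2/m_4(\B)$. By \eqref{eq_moments} and $|K|=\omega_n$, this means that
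\[
\Big(\int_\sn\rho_K^{n+2}\dd\xi\Big)^2=n\omega_n\int_\sn\rho_K^{n+4}\dd\xi=\int_\sn\rho_K^n\dd\xi\int_\sn\rho_K^{n+4}\dd\xi.
\]
This is equality in the Cauchy--Schwarz inequality for $\rho_K^{n/2}$ and $\rho_K^{n/2+2}$. Hence $\rho_K$ is constant on $\sn$, and $K$ is a centered ball.
\end{proof}

\section{Anisotropic fractional isoperimetric inequalities}

The following result was obtained in \cite[Section 5]{HL} with the help of Burchard's theorem. Our truncation of $g_E$ at a level $\lambda$ is an instance of the bathtub principle \cite[Theorem 1.14]{LL}; see \cite{Christ} for a related variant of the Riesz inequality.

\begin{proposition}\label{prop_sets}
If $K$ is a star body with $|K|=\omega_n$ and $\,0<|E|<\infty$, then
\begin{equation}\label{eq_sets}
|E|^{(n-s)/n}\le\alpha_{n,s}\,[\one_E]_K.
\end{equation}
If equality holds, then $E$ is equivalent to an ellipsoid.
\end{proposition}

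\begin{proof}
Both sides are homogeneous of degree $n-s$ under dilations of $E$, so we may assume that $|E|=\omega_n$. From \eqref{eq_norm}, \eqref{eq_delta}, and
\[
\|z\|_K^{-n-s}=(n+s)\int_0^\infty\one_{rK}(z)\,\frac{\mathrm dr}{r^{n+s+1}},
\]
we obtain
\[
[\one_E]_K=2(n+s)\int_0^\infty\Big(\omega_n^2r^n-\int_{rK}g_E\dd z\Big)\frac{\mathrm dr}{r^{n+s+1}}.
\]
By \eqref{eq_riesz},
\begin{equation}\label{eq_dilates}
\int_{rK}g_E\dd z\le\int_{r\B}g_\B\dd z
\end{equation}
for $r>0$. Hence $[\one_E]_K\ge[\one_\B]$, which is \eqref{eq_sets} by \eqref{eq_alpha}.

Suppose that equality holds. Then \eqref{eq_dilates} is an equality for almost every $r>0$ and, by continuity, for every $r>0$. Fix $0<r<2$, and set $\lambda=\gamma(r)>0$ and $A=\{g_E>\lambda\}$. The set $A$ has finite measure, and
\[
\int_A(g_E-\lambda)\dd z\le\int_{A^\star}(g_\B-\lambda)\dd z\le\int_{r\B}(g_\B-\lambda)\dd z=\int_{rK}(g_E-\lambda)\dd z.
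\]
Here the first step is \eqref{eq_riesz}, the second holds because $g_\B-\lambda$ is non-negative on $r\B$ and non-positive elsewhere, and the third is equality in \eqref{eq_dilates}. The left side is the integral of the positive part of $g_E-\lambda$ over $\R^n$. Hence $g_E\ge\lambda$ almost everywhere in $rK$ and $g_E\le\lambda$ almost everywhere outside $rK$. By continuity,
\[
g_E(z)\ge\gamma(r)\ \text{ if }\|z\|_K<r,\qquad 0\le g_E(z)\le\gamma(r)\ \text{ if }\|z\|_K>r.
\]
For $0<\|z\|_K<2$, let $r$ tend to $\|z\|_K$ from both sides, and for $\|z\|_K\ge2$, let $r\to2^-$. Together with $g_E(0)=\omega_n$, this gives \eqref{eq_profile}, and Proposition \ref{prop_ellipsoid} applies.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}

We pass from sets to functions in the classical way, by the co-area formula of Visintin \cite{Visintin} and Minkowski's integral inequality (cf.\ \cite{BC2}).

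We may assume that $f$ is non-zero. The second inequality is part of Lemma \ref{lem_body}. It is an equality for radially symmetric $f$, since $N_f$ is then constant on $\sn$.

For the first inequality, let $K$ be the star body from Lemma \ref{lem_body} and $q=n/(n-s)$. Set $E_t=\{f>t\}$ for $t>0$ and $E_t=\{f<t\}$ for $t<0$. These sets have finite measure, and
\[
|f(x)|=\int_\R\one_{E_t}(x)\dd t,\qquad|f(x)-f(y)|=\int_\R|\one_{E_t}(x)-\one_{E_t}(y)|\dd t.
\]
Minkowski's integral inequality, Proposition \ref{prop_sets}, and Fubini's theorem now give
\begin{equation}\label{eq_chain}
\|f\|_q\le\int_\R|E_t|^{1/q}\dd t\le\alpha_{n,s}\int_\R[\one_{E_t}]_K\dd t=\alpha_{n,s}\,[f]_K=\alpha_{n,s}\,\En(f).
\end{equation}
This proves the first inequality, and all terms in \eqref{eq_chain} are finite.

Suppose that equality holds throughout \eqref{eq_chain}. By H\"older's inequality,
\[
\|f\|_q^q=\int_\R\int_{\R^n}\one_{E_t}|f|^{q-1}\dd x\dd t\le\int_\R|E_t|^{1/q}\,\|f\|_q^{q-1}\dd t=\|f\|_q^q.
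\]
Thus, for almost every $t$, the set $E_t$ gives equality both in H\"older's inequality and in \eqref{eq_sets}. Since $f$ is non-zero, we can choose such a $t$ with $|E_t|>0$. The first equality shows that $|f|$ is almost everywhere a constant multiple of $\one_{E_t}$. The same is true of $f$, which has constant sign on $E_t$. The second equality shows that $E_t$ is equivalent to an ellipsoid.

Conversely, $\|f\|_q$ and $\En(f)$ are translation invariant. For $c\ne0$ and $\phi\in\operatorname{GL}(n)$, a change of variables gives
\[
\Pi^{*,s}(c\,f\circ\phi^{-1})=|c\det\phi|^{-1/s}\,\phi\,\Pi^{*,s}f,
\]
so both quantities are multiplied by $|c|\,|\det\phi|^{1/q}$ when $f$ is replaced by $c\,f\circ\phi^{-1}$. It therefore suffices to check equality for $f=\one_\B$. This function is radially symmetric, so \eqref{eq_alpha} gives $\alpha_{n,s}\,\En(\one_\B)=\alpha_{n,s}\,[\one_\B]=\|\one_\B\|_q$.
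\qed

\end{document}
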